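\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Oh}{\mathcal{O}_Y^{hom}}
\newcommand{\sha}{\mathcal{A}}
\newcommand{\sht}{\mathcal{T}}
\newcommand{\stka}{\mathsf{A}}
\newcommand{\stke}{\mathsf{E}}
\newcommand{\stkp}{\mathsf{P}}
\newcommand{\shHom}{\mathcal{H}om}
\newcommand{\shEnd}{\mathcal{E}nd}
\newcommand{\Sub}{\mathcal{S}ub}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}

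\begin{document}

\title[Subprincipal symbols and quantizations]{Subprincipal symbols and quantizations of complex contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Polesello, the holomorphic quantizations of a complex contact manifold correspond to the classes in the first cohomology of the sheaf of closed $0$-homogeneous $1$-forms. We give an elementary proof. The subprincipal symbols of a quantization form a torsor under this sheaf, and we rebuild the quantization explicitly from the torsor. The local input is a single equation of Euler type, whose solution is estimated by Cauchy's inequalities.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to give a short proof of the classification theorem for quantizations of complex contact manifolds.

To state it, let $Y$ be a complex contact manifold, $\widetilde Y\to Y$ its symplectification and $\Oh$ the graded algebra of homogeneous functions on $\widetilde Y$. Each Darboux chart is quantized by the ring $\E$ of microdifferential operators of~\cite{SKK}. These rings need not glue, but Kashiwara~\cite{Kas96} showed that they define an algebroid stack $\stke_Y$. More generally, an $(\E,\sigma)$-algebroid is a filtered linear stack with the same local model, together with an identification of its graded stack with $\Oh$. Polesello~\cite[Theorem 4.5]{Pol} established an isomorphism of pointed sets
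$$
\{(\E,\sigma)\text{-algebroids}\}_Y\simeq H^1(Y;\Omega_Y^{1,cl}(0)),
$$
where the sections of $\Omega_Y^{1,cl}(0)$ are the closed $0$-homogeneous $1$-forms on $\widetilde Y$.

His proof, the only one known to us, has three ingredients. The first is Kashiwara's theorem, which turns the question into one about twisted forms of $\stke_Y$. The second is non-abelian cohomology with values in stacks of $2$-groups and crossed modules. The third is the theorem that every automorphism of $\E$ is locally the conjugation by an operator of complex order (\cite[Chap.~II]{SKK}, \cite[Proposition 4.2.2]{DP}), which is usually derived from the structure theory of simple holonomic systems.

We construct the bijection without any of these. Globally, the class of an algebroid is that of a concrete torsor, the sheaf of its subprincipal symbols, and the inverse construction is written down directly. Locally, one needs to know that an automorphism $\varphi$ preserving a subprincipal symbol is the conjugation by a unique operator $P$ with principal symbol $1$. We obtain $P$ from the single equation
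$$
\sum_i\bigl(Px_i-\varphi(x_i)P\bigr)D_i=0,\qquad D_i=\partial/\partial x_i .
$$
The left-hand side is the Euler vector field applied to the total symbol of $P$, plus a term which lowers the order. Hence each homogeneous component of $P$ is an explicit expression in the previous ones. There is nothing to integrate, no compatibility condition arises, and the growth estimate is a short induction.

From microlocal analysis we borrow only the basic facts (E1) and (E2) of Section~\ref{ss:alg}. The stack $\stke_Y$ enters at the very end, to locate the base point. In particular, the proof also yields Kashiwara's existence theorem.

Several ideas come from earlier work. In the formal case, the description of the automorphisms of $\E$ by closed homogeneous $1$-forms is due to Boutet de Monvel~\cite{Bou}. Proposition~\ref{pr:local} is a reformulation of its holomorphic version~\cite[Lemma 3.5]{Pol}, with a different proof. Subprincipal symbols are classical. Affine spaces and torsors of such symbols appear in~\cite{Cha} for Toeplitz operators and in~\cite{BGNT} for DQ-algebras. The description of morphisms by pairs $[a,\varphi]$ is that of D'Agnolo and Kashiwara~\cite{DK}, who rigidify by anti-involutions. Testing the invertibility of $P-c$, as in Lemma~\ref{le:symbol}, is adapted from~\cite[Lemma 4.2.1]{DP}, and inequality~\eqref{eq:Nagumo} is Nagumo's~\cite{Nag}. Constructing operators order by order and majorizing them is a standard method of~\cite{SKK}, but we have not seen the reduction to the above equation elsewhere.

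\medskip

The plan is the following. Section~\ref{se:contact} fixes the geometric notation. Section~\ref{se:alg} contains the local results on microdifferential algebras. In Section~\ref{se:algebroid} we recall what an $(\E,\sigma)$-algebroid is and prove the classification (Theorem~\ref{th:class}).

\medskip
\noindent{\bf Notation and conventions.}
Algebras, stacks and their morphisms are $\C$-linear. A filtration $\{F_m\}_{m\in\Z}$ is always increasing and exhaustive, and $\Gr$ stands for the associated graded object. For an invertible element or morphism $u$ we write $\ad(u)(a)=uau^{-1}$. Everything below also applies to formal microdifferential operators: one simply omits the estimates.

\section{Complex contact manifolds}\label{se:contact}

Let $Y$ be a complex contact manifold of dimension $2n-1\geq 1$. Its symplectification $\gamma\colon\widetilde Y\to Y$ is a principal $\C^\times$-bundle with a $1$-homogeneous symplectic form. Let $\O_Y(m)\subset\gamma_*\O_{\widetilde Y}$ be the sheaf of $m$-homogeneous functions, and set $\Oh=\bigoplus_{m\in\Z}\O_Y(m)$.

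By Darboux's theorem, $Y$ is covered by charts $V$ identified with open subsets of $\{\xi_1\neq0\}\subset P^*\C^n$, where $(x;\xi)$ are the usual coordinates on $T^*\C^n$. On such a chart $\Oh=\O_Y[\xi_1^{\pm1}]$, and the Euler field and the Poisson bracket are
$$
eu=\sum_i\xi_i\partial_{\xi_i},\qquad
\{f,g\}=\sum_i(\partial_{\xi_i}f\,\partial_{x_i}g-\partial_{x_i}f\,\partial_{\xi_i}g).
$$

We abbreviate $\Omega=\Omega^{1,cl}_Y(0)$. This is the sub-sheaf of $\gamma_*\Omega^1_{\widetilde Y}$ defined by $d\eta=0$ and $L_{eu}\eta=0$. Let $\eta\mapsto H_\eta$ be the Hamiltonian isomorphism, with $H_{dh}=\{h,\cdot\}$.

\begin{lemma}\label{le:Omega}
{\rm(i)} The map $H$ identifies $\Omega$ with the sheaf of linear endomorphisms of degree $-1$ of $\Oh$ which are derivations of both the product and the bracket.

{\rm(ii)} On a Darboux chart, a section of $\Omega$ is locally of the form $d\log f+\lambda\, d\log\xi_1$, with $f\in\O_Y^\times$ and $\lambda\in\C$.
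\end{lemma}

\begin{proof}
(i) A derivation of degree $-1$ of the sheaf $\O_Y[\xi_1^{\pm1}]$ is a $(-1)$-homogeneous vector field on $\widetilde Y$. It is thus equal to $H_\eta$ for a unique $0$-homogeneous form $\eta$. It is a derivation of the bracket exactly when it is symplectic, that is, when $d\eta=0$.

(ii) By Cartan's formula, $\lambda=i_{eu}\eta$ is locally constant. The form $\eta-\lambda\,d\log\xi_1$ is closed and killed by $i_{eu}$, so it comes from a closed form on $Y$.
\end{proof}

\section{Microdifferential algebras}\label{se:alg}

\subsection{$\E$-algebras}\label{ss:alg}
Let $V$ be a Darboux chart. A section of $F_m\E_V$ on $U\subset V$ is a series $P=\sum_{j\leq m}p_j$, with $p_j\in\O_Y(j)$, such that each compact $K\subset\gamma^{-1}(U)$ has a constant $C_K$ with
\begin{equation}\label{eq:growth}
\sup_K|p_{-k}|\leq C_K^k\,k!\qquad(k\geq1).
\end{equation}
One sets $\sigma_m(P)=p_m$. Denoting by a dot the commutative product of series, the product of $\E_V$ is
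$$
PQ=\sum_{\alpha\in\N^n}\frac1{\alpha!}\,\partial_\xi^\alpha P\cdot\partial_x^\alpha Q .
$$
We take the following two facts from~\cite[Chap.~II]{SKK} (see also~\cite{Kas03}).
\begin{itemize}
\item[(E1)] $\E_V$ is a filtered algebra, and if $P\in F_m\E_V$ has nowhere vanishing $\sigma_m(P)$, then $P$ has an inverse in $F_{-m}\E_V$.
\item[(E2)] For two Darboux charts $V$ and $V'$, the algebras $\E_V$ and $\E_{V'}$ are locally isomorphic on $V\cap V'$.
\end{itemize}
The product formula shows that $\sigma\colon\Gr\E_V\isoto\Oh|_V$ is an isomorphism of graded Poisson algebras, the bracket on the left being induced by the commutator. If $D_i$ denotes the operator with total symbol $\xi_i$, it also gives
\begin{equation}\label{eq:eu}
[P,x_i]=\partial_{\xi_i}P,\qquad PD_i=\xi_i\cdot P,\qquad\text{hence}\qquad eu(P)=\sum_i[P,x_i]D_i .
\end{equation}

\begin{lemma}\label{le:symbol}
Let $F'$ be any algebra filtration on $\E_V$ admitting an isomorphism of graded algebras $\sigma'\colon\Gr'\E_V\isoto\Oh|_V$. Then $F'=F$, and $\sigma'_m=\kappa^m\sigma_m$ for some $\kappa\in\O_Y^\times(V)$. If $\sigma'$ preserves the brackets, then $\kappa=1$.
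\end{lemma}

\begin{proof}
For a germ $P$ at $y\in V$, let $v(P)\in\Z\cup\{-\infty\}$ be its $F'$-order and, when this is finite, let $\sigma'(P)$ be its leading symbol. The stalks of $\Oh$ are domains, so $v$ is additive and $\sigma'$ is multiplicative. In particular, $P$ is not invertible if $\sigma'(P)$ vanishes at $y$.

Suppose that $P\in F_0$ and $v(P)>0$. Choose $Q$ with $\sigma'(Q)$ non-zero but vanishing at $y$. Multiplying by a power of $D_1^{-1}$, we may take $Q\in F_0$. For large $N$ one has $v(P^NQ)>0$. For every $c\in\C$, the leading symbol of $P^NQ-c$ then vanishes at $y$. But by (E1) this germ is invertible for $c\neq\sigma_0(P^NQ)(y)$. This contradiction shows that $F_0\subset F'_0$.

Set $k=v(D_1)$. Since $[D_1,x_1]=1$ and $\Gr'\E_V$ is commutative, $k\geq1$. Hence $F_{-1}=F_0D_1^{-1}\subset F'_{-1}$. As $y$ is arbitrary, $\sigma_0(P)\mapsto\sigma'_0(P)$ is a well-defined endomorphism $f\mapsto f'$ of the sheaf of algebras $\O_Y$. It is the identity: if $f'(y)\neq f(y)$, it would send the unit $f-f'(y)$ to a non-unit.

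A germ $P$ of order exactly $m$ is $P_0D_1^m$, with $P_0\in F_0$ and $\sigma'_0(P_0)=\sigma_0(P_0)\neq0$. So $v(P)=km$. Since $v$ takes the value $1$, we get $k=1$. Thus $F'=F$ and $\sigma'_m=\kappa^m\sigma_m$, where $\kappa\xi_1=\sigma'_1(D_1)$. If $\sigma'$ preserves the brackets, then $\partial_{\xi_i}(\kappa\xi_1)=\{\kappa\xi_1,x_i\}=\delta_{1i}$, whence $\kappa\xi_1=eu(\kappa\xi_1)=\xi_1$.
\end{proof}

\begin{definition}
An $\E$-algebra on an open subset of $Y$ is a sheaf of algebras which is locally isomorphic to the algebras $\E_V$.
\end{definition}

By (E2), any two $\E$-algebras are locally isomorphic. By Lemma~\ref{le:symbol}, an $\E$-algebra $\sha$ has a canonical filtration and canonical symbol maps $\sigma_m$, and every isomorphism preserves them. We denote by $\sha_1$ the sheaf of groups $1+F_{-1}\sha$.

\subsection{An Euler equation}

\begin{proposition}\label{pr:Euler}
Let $\varphi$ be an automorphism of an $\E$-algebra $\sha$ such that $(\varphi-\id)F_m\sha\subset F_{m-2}\sha$ for all $m$. Then $\varphi=\ad(P)$ for a unique section $P$ of $\sha_1$.
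\end{proposition}

\begin{proof}
Unique local solutions glue, so we may take $\sha=\E_V$. Set
$$
\nabla_Q(P)=PQ-\varphi(Q)P,\qquad\Theta(P)=\sum_i\nabla_{x_i}(P)D_i .
$$
By~\eqref{eq:eu},
\begin{equation}\label{eq:Theta}
\Theta(P)=eu(P)-\sum_ia_iPD_i,\qquad\text{where } a_i=\varphi(x_i)-x_i\in F_{-2}.
\end{equation}
If $\varphi=\ad(P)$, then $\Theta(P)=0$. We show that this equation has exactly one solution in $\sha_1$, and then that the solution satisfies $\varphi=\ad(P)$.

{\em First step.} Write $a_i=\sum_{j\geq1}a_{i,-j-1}$ and $P=\sum_{l\geq0}p_{-l}$, with $p_0=1$. In degree $-k$, the equation $\Theta(P)=0$ reads
\begin{equation}\label{eq:rec}
-k\,p_{-k}=\sum_{\substack{j+|\alpha|+l=k\\ j\geq1}}c_{j,\alpha}\,\partial_x^\alpha p_{-l},
\qquad c_{j,\alpha}=\frac1{\alpha!}\sum_i\xi_i\,\partial_\xi^\alpha a_{i,-j-1}.
\end{equation}
Only indices $l<k$ occur on the right, so there is a unique formal solution.

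Let us check~\eqref{eq:growth}. Let $W\times W'$ be a product of polydiscs in $x$ and $\xi$, of radius at most $1$, relatively compact in $\gamma^{-1}(V)$. By~\eqref{eq:growth} for the $a_i$ and Cauchy's inequalities, there is $C>0$ such that
$$
\sum_{|\alpha|=g}|c_{j,\alpha}|\leq C^{j+g}j!\quad\text{on }W\times W'\qquad(j\geq1,\ g\geq0).
$$
Let $r=r(x)\leq1$ be the distance from $x$ to the boundary of $W$ in the sup norm. For $f$ holomorphic on $W\times W'$ and $l\geq0$, Cauchy's inequality on the circle of radius $r/(l+2)$ gives
\begin{equation}\label{eq:Nagumo}
|f|\leq r^{-l}\quad\Longrightarrow\quad|\partial_{x_i}f|\leq e\,(l+1)\,r^{-l-1}.
\end{equation}
We claim that $|p_{-k}|\leq B^kk!\,r^{-k}$, with $B=3eC$. This is clear for $k=0$. If it holds for all $l<k$, then $|\partial^\alpha_xp_{-l}|\leq e^gB^l(l+g)!\,r^{-l-g}$ for $|\alpha|=g$, by~\eqref{eq:Nagumo}. Since $j!\,(l+g)!\leq k!$ when $j+g+l=k$, equation~\eqref{eq:rec} yields
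$$
|p_{-k}|\leq B^kk!\,r^{-k}\sum_{j\geq1,\ g\geq0}3^{-j-g}\leq B^kk!\,r^{-k}.
$$
This proves the claim, hence~\eqref{eq:growth}.

{\em Second step.} By~\eqref{eq:Theta}, $\Theta$ acts on $\Gr_l\sha$ as multiplication by $l$. Looking at the leading term of $R$, we get
\begin{equation}\label{eq:eigen}
R\in F_{m-1},\quad\Theta(R)=mR\quad\Longrightarrow\quad R=0,
\end{equation}
and the same holds with $eu$ in place of $\Theta$.

Expanding the definition of $\nabla$ gives
$$
[\nabla_Q,\nabla_{Q'}]=-\nabla_{[Q,Q']},\qquad\nabla_Q(RD_i)=\nabla_Q(R)D_i+R[D_i,Q].
$$
Since $\nabla_c=0$ for $c\in\C$, the maps $\nabla_{x_j}$ and $\nabla_{D_j}$ commute with every $\nabla_{x_i}$. Applying them to $\Theta(P)=0$, we find
$$
\Theta(\nabla_{x_j}P)=-\nabla_{x_j}P,\qquad\Theta(\nabla_{D_j}P)=0 .
$$
On the other hand, for $Q\in F_m$ one has
$$
\nabla_QP=[P-1,Q]-(\varphi(Q)-Q)P\in F_{m-2}.
$$
Thus $\nabla_{x_j}P\in F_{-2}$ and $\nabla_{D_j}P\in F_{-1}$, and both vanish by~\eqref{eq:eigen}.

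This means that $\psi=\ad(P)^{-1}\circ\varphi$ fixes all the $x_j$ and $D_j$. By~\eqref{eq:eu}, $\psi$ commutes with $eu$. If $Q$ is a homogeneous symbol of degree $m$, then $R=\psi(Q)-Q$ lies in $F_{m-1}$ and satisfies $eu(R)=mR$, so $R=0$. For every $N$, any operator is a finite sum of homogeneous symbols modulo $F_{-N}$. As $\psi$ is filtered, it follows that $\psi=\id$.
\end{proof}

\subsection{Subprincipal symbols}

\begin{definition}
A subprincipal symbol on an $\E$-algebra $\sha$ is a family $\rho$ of linear sheaf morphisms $\rho_m\colon F_m\sha\to\O_Y(m-1)$ such that $\rho_m=\sigma_{m-1}$ on $F_{m-1}\sha$ and
\begin{equation}\label{eq:sub}
\begin{aligned}
\rho_{m+l}(PQ)&=p\,\rho_l(Q)+\rho_m(P)\,q+\tfrac12\{p,q\},\\
\rho_{m+l-1}([P,Q])&=\{p,\rho_l(Q)\}+\{\rho_m(P),q\}
\end{aligned}
\end{equation}
for $P\in F_m\sha$ and $Q\in F_l\sha$, where $p=\sigma_m(P)$ and $q=\sigma_l(Q)$. We denote by $\Sub(\sha)$ the sheaf of subprincipal symbols on $\sha$.
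\end{definition}

\begin{lemma}\label{le:torsor}
$\Sub(\sha)$ is an $\Omega$-torsor for the action $(\rho+\eta)_m=\rho_m+H_\eta\circ\sigma_m$.
\end{lemma}

\begin{proof}
Let $\rho$ be a subprincipal symbol. Any other family of linear morphisms extending the $\sigma_{m-1}$ is $\rho+\delta\circ\sigma$, for a unique endomorphism $\delta$ of degree $-1$ of $\Oh$. It satisfies~\eqref{eq:sub} exactly when $\delta$ is a derivation of the product and of the bracket. By Lemma~\ref{le:Omega}~(i), it remains to exhibit one subprincipal symbol on $\E_V$. We take the classical one,
\begin{equation}\label{eq:classical}
\rho_m(P)=p_{m-1}-\tfrac12\Delta p_m,\qquad\Delta=\sum_i\partial_{x_i}\partial_{\xi_i}.
\end{equation}
This is the component of degree $m-1$ of the formal Weyl symbol $wP=e^{-\Delta/2}P$. In terms of $w$, the product formula becomes Moyal's formula
$$
w(PQ)=wP\cdot wQ+\tfrac12\{wP,wQ\}+S(wP,wQ)+\cdots,
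$$
where $S$ is symmetric and lowers the degree by $2$, and the omitted terms lower it by at least $3$. Both identities~\eqref{eq:sub} follow.
\end{proof}

An isomorphism of $\E$-algebras $\varphi\colon\sha\to\sha'$ induces an isomorphism of torsors $\varphi_*\colon\Sub(\sha)\to\Sub(\sha')$, given by $\rho\mapsto\rho\circ\varphi^{-1}$.

\begin{proposition}\label{pr:local}
Let $\sha$ and $\sha'$ be $\E$-algebras on the same open set.
\begin{itemize}
\item[(i)] Two isomorphisms $\varphi,\psi\colon\sha\to\sha'$ satisfy $\varphi_*=\psi_*$ if and only if $\psi=\ad(P)\circ\varphi$ for a section $P$ of $\sha'_1$. This section is unique.
\item[(ii)] Every isomorphism of torsors $\Sub(\sha)\to\Sub(\sha')$ is locally of the form $\varphi_*$.
\end{itemize}
\end{proposition}

\begin{proof}
Both assertions reduce to statements on the automorphisms $\varphi$ of $\E_V$. For any subprincipal symbol $\rho$ and any $Q\in F_m$, we have
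\begin{equation}\label{eq:shift}
\rho_m(\varphi(Q))-\rho_m(Q)=\sigma_{m-1}(\varphi(Q)-Q).
\end{equation}
If $A\in F_0$ has symbol $f\in\O_Y^\times$, then $\ad(A)(Q)-Q=[A,Q]A^{-1}$, so that
\begin{equation}\label{eq:inner}
\rho\circ\ad(A)=\rho+d\log f .
\end{equation}

(i) By~\eqref{eq:inner}, $\ad(P)_*=\id$ if $\sigma_0(P)=1$. Conversely, if $\varphi_*=\id$, then~\eqref{eq:shift} shows that Proposition~\ref{pr:Euler} applies to $\varphi$.

(ii) The automorphisms of an $\Omega$-torsor are the translations. By Lemma~\ref{le:Omega}~(ii) and~\eqref{eq:inner}, it suffices to realize the translation by $\lambda\,d\log\xi_1$ for $\lambda\in\C$. Set
$$
\theta_\lambda(Q)=\sum_{k\geq0}\binom\lambda k\,\xi_1^{-k}\cdot\partial_{x_1}^kQ .
$$
This map preserves~\eqref{eq:growth}. Indeed, it commutes with multiplication by $\xi_1$, so we may take $Q\in F_0$. Then locally $|\partial_{x_1}^kq_{-j}|\leq C^{j+k+1}(j+k)!$ by Cauchy's inequalities, while $|\binom\lambda k|\leq(1+|\lambda|)^k$.

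For $\lambda\in\N$, the product formula gives $\theta_\lambda=\ad(D_1^\lambda)$. The identities $\theta_\lambda(QQ')=\theta_\lambda(Q)\theta_\lambda(Q')$ and $\theta_\lambda\theta_\mu=\theta_{\lambda+\mu}$ are polynomial in $\lambda,\mu$ in each degree, so they hold for all complex values. Hence $\theta_\lambda$ is an automorphism, and $\rho\circ\theta_\lambda=\rho+\lambda\,d\log\xi_1$ by~\eqref{eq:shift}.
\end{proof}

\section{Microdifferential algebroids}\label{se:algebroid}

We use filtered and graded stacks as in~\cite[Section 2]{Pol08}. The sheaves of morphisms are filtered (resp.\ graded) compatibly with composition, and transformations and gluing isomorphisms are taken of order (resp.\ degree) $0$. In a prestack $\stkp$, morphisms are assumed to form sheaves, and $\stkp^+$ denotes the associated stack. An algebra is regarded as a prestack with one object. Thus $(\Oh)^+$ consists of the graded modules locally isomorphic to $\Oh$. For a filtered stack $\stka$, the stack $\mathsf{Gr}(\stka)$ is associated to the prestack with the same objects and with morphisms $\Gr\shHom$. Recall that a fully faithful and locally essentially surjective functor of prestacks induces an equivalence of the associated stacks.

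\subsection{$(\E,\sigma)$-algebroids}

\begin{definition}[cf.~{\cite[Definition 4.3]{Pol}}]\label{de:algebroid}
An $(\E,\sigma)$-algebroid on $Y$ is a pair $(\stka,\nu)$, where
\begin{itemize}
\item[(a)] $\stka$ is a filtered stack whose underlying linear stack is locally equivalent to the stacks $\E_V^+$;
\item[(b)] $\nu\colon\mathsf{Gr}(\stka)\to(\Oh)^+$ is a graded equivalence, for which the induced maps $\Gr\shEnd(L)\to\Oh$ preserve the brackets.
\end{itemize}
An equivalence $(\stka,\nu)\to(\stka',\nu')$ consists of a filtered equivalence $\Phi\colon\stka\to\stka'$ and a graded isomorphism $\beta\colon\nu'\circ\mathsf{Gr}(\Phi)\Rightarrow\nu$.
\end{definition}

Each $\shEnd(L)$ is an $\E$-algebra. By Lemma~\ref{le:symbol}, its filtration is the canonical one and $\nu$ induces $\sigma$ on it.

\begin{remark}
In~\cite{Pol} the condition on brackets is explicit for algebras and tacit for algebroids, which are treated as twisted forms of $\stke_Y$ together with its symbol map. It is only a normalization. By Lemma~\ref{le:symbol}, an arbitrary $\nu$ induces $\kappa^m\sigma_m$ in degree $m$, for a global unit $\kappa$ which is invariant under equivalences. Composing $\nu$ with the automorphism of $\Oh$ given by $\kappa^{-m}$ in degree $m$ makes $\kappa=1$. Omitting the condition would therefore just multiply the set of equivalence classes by $H^0(Y;\O_Y^\times)$.
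\end{remark}

The role of $\nu$ is to give symbols to morphisms between different objects. To make this precise, call \emph{framed prestack} a locally non-empty filtered prestack $\stkp$ with graded linear isomorphisms
$$
\sigma\colon\Gr\shHom(L,L')\isoto\Oh|_U\qquad(L,L'\in\stkp(U)),
$$
compatible with composition and restriction, such that each $\shEnd(L)$ is an $\E$-algebra with its canonical filtration and symbol. A \emph{framed functor} is a fully faithful functor which preserves orders and symbols. A morphism $u$ of order $0$ is \emph{normalized} if $\sigma_0(u)=1$.

Normalized morphisms exist locally between any two objects. They have normalized inverses, because the composites of two of them going in opposite directions are invertible by (E1). In particular, framed functors are locally essentially surjective. This gives the following dictionary.
\begin{itemize}
\item[(D1)] If $\stkp$ is a framed prestack, then $\stkp^+$ is an $(\E,\sigma)$-algebroid: $\nu$ sends each object of $\stkp$ to $\Oh$ and acts by $\sigma$ on morphisms. A framed functor induces an equivalence of $(\E,\sigma)$-algebroids.
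\item[(D2)] If $(\stka,\nu)$ is an $(\E,\sigma)$-algebroid, the objects $L$ of $\stka$ equipped with an isomorphism $\nu(L)\simeq\Oh$ of degree $0$ form a framed prestack $\stka^{fr}$, whose morphisms are those of $\stka$. The forgetful functor induces an equivalence $(\stka^{fr})^+\approx\stka$, with $\beta$ given by the chosen isomorphisms. An equivalence $(\Phi,\beta)\colon\stka\to\stka'$ transports these isomorphisms by $\beta$, and so gives a framed functor $\stka^{fr}\to\stka'^{fr}$. For $\stkp$ as in (D1), the natural functor $\stkp\to(\stkp^+)^{fr}$ is framed.
\end{itemize}

\subsection{Classification}
Let $\{(\E,\sigma)\text{-algebroids}\}_Y$ stand for the $(\E,\sigma)$-algebroids on $Y$ up to equivalence, with Kashiwara's $\stke_Y$ as base point.

\begin{theorem}[{\cite[Theorem 4.5]{Pol}}]\label{th:class}
For every complex contact manifold $Y$, taking the torsor of subprincipal symbols defines an isomorphism of pointed sets
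$$
\{(\E,\sigma)\text{-algebroids}\}_Y\isoto H^1(Y;\Omega_Y^{1,cl}(0)).
$$
\end{theorem}

\begin{proof}
We view $H^1(Y;\Omega)$ as the set of isomorphism classes of $\Omega$-torsors.

{\em First step: the torsor of an algebroid.}
Let $\stkp$ be a framed prestack and $L,L'\in\stkp(U)$. Two normalized morphisms $L\to L'$ differ by a section of $\shEnd(L')_1$. By Proposition~\ref{pr:local}~(i), the isomorphism
$$
\ad(u)_*\colon\Sub(\shEnd(L))\isoto\Sub(\shEnd(L'))
$$
does not depend on the local normalized morphism $u$. These isomorphisms are therefore defined on the whole of $U$, and they are compatible with composition. So the torsors $\Sub(\shEnd(L))$ glue to an $\Omega$-torsor $\Sub(\stkp)$ on $Y$. It is characterized by having isomorphisms $\iota_L\colon\Sub(\stkp)|_U\isoto\Sub(\shEnd(L))$, compatible with restriction, such that
\begin{equation}\label{eq:iota}
\ad(u)_*\circ\iota_L=\iota_{L'}\qquad\text{for every normalized }u\colon L\to L'.
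\end{equation}
By this characterization, a framed functor $\stkp\to\stkp'$ gives $\Sub(\stkp)\simeq\Sub(\stkp')$. Set $\Sub(\stka)=\Sub(\stka^{fr})$. By (D2), its class depends only on the equivalence class of $\stka$, and $\Sub(\stkp^+)\simeq\Sub(\stkp)$.

{\em Second step: the algebroid of a torsor.}
Given an $\Omega$-torsor $\sht$, we define a framed prestack $\stkp_\sht$. Its objects on $U$ are the pairs $(\sha,\iota)$, where $\sha$ is an $\E$-algebra on $U$ and $\iota\colon\sht|_U\isoto\Sub(\sha)$ is an isomorphism of torsors. Such pairs exist locally. The sheaf of morphisms $(\sha,\iota)\to(\sha',\iota')$ is the quotient of the sheaf of pairs
$$
(a,\varphi),\qquad a\in\sha',\quad\varphi\colon\sha\isoto\sha',\quad\varphi_*\circ\iota=\iota',
$$
by the relation $(aP,\varphi)\sim(a,\ad(P)\varphi)$ for $P\in\sha'_1$. The class of $(a,\varphi)$ is written $[a,\varphi]$. The rule
$$
[a,\varphi]\circ[b,\psi]=[a\varphi(b),\varphi\psi]
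$$
is associative. It respects the relation in both variables, because $\ad(P)(c)P=Pc$ and $\varphi\ad(P)=\ad(\varphi(P))\varphi$.

By Proposition~\ref{pr:local}~(ii), isomorphisms $\varphi$ with $\varphi_*\circ\iota=\iota'$ exist locally. By Proposition~\ref{pr:local}~(i), each of them gives a bijection $a\mapsto[a,\varphi]$ from $\sha'$ onto the sheaf of morphisms, and changing $\varphi$ multiplies $a$ on the right by a section of $\sha'_1$. Hence the linear structure, the filtration and the symbol maps of $\sha'$ pass to the morphisms. This makes $\stkp_\sht$ a framed prestack, with $\shEnd(\sha,\iota)=\sha$ through $a\mapsto[a,\id]$.

The normalized morphisms are locally the $[1,\varphi]$, and $\ad([1,\varphi])=\varphi$. So the maps $\iota$ satisfy~\eqref{eq:iota}, and
$$
\Sub(\stkp_\sht^+)\simeq\sht .
$$

{\em Third step: an algebroid is recovered from its torsor.}
Let $\stka$ be an $(\E,\sigma)$-algebroid and $\sht=\Sub(\stka)$. Define $\stka^{fr}\to\stkp_\sht$ by
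$$
L\mapsto(\shEnd(L),\iota_L),\qquad(f\colon L\to L')\mapsto[fu^{-1},\ad(u)],
$$
where $u\colon L\to L'$ is any local normalized morphism. The pair $(fu^{-1},\ad(u))$ is allowed by~\eqref{eq:iota}. Its class is unchanged when $u$ is replaced by $Pu$ with $P\in\shEnd(L')_1$, so the local definitions glue. Composition is respected, since
$$
[gv^{-1},\ad(v)]\circ[fu^{-1},\ad(u)]=[gf(vu)^{-1},\ad(vu)].
$$
The map $f\mapsto fu^{-1}$ is a linear bijection preserving orders and symbols. We thus have a framed functor, and $\stka\approx\stkp_\sht^+$ by (D1) and (D2). The constructions of the first two steps are therefore mutually inverse on classes.

{\em Fourth step: the base point.}
Recall the definition of $\stke_Y$, in the form given in~\cite[Definition 2.1]{DK}. It is built on the pairs $(\sha,*)$ which are locally isomorphic to $\E_V$ with its formal adjoint $Q^*=e^{\Delta}\bigl(Q(x;-\xi)\bigr)$. Morphisms are classes $[a,\varphi]$ as in the second step, except that $\varphi$ is required to commute with $*$, and the sections $P\in\sha'_1$ in the relation satisfy $P^*P=1$. The order and the symbol of $[a,\varphi]$ are those of $a$. For such a pair, set
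$$
\rho_m(Q)=\tfrac12\,\sigma_{m-1}\bigl(Q-(-1)^mQ^*\bigr),\qquad Q\in F_m\sha .
$$
In a chart this is~\eqref{eq:classical}, so $\rho$ is a subprincipal symbol. It is preserved by every $\varphi=\ad([1,\varphi])$ commuting with $*$. These symbols therefore glue to a global section of $\Sub(\stke_Y)$, and this torsor is trivial.
\end{proof}

\begin{remark}
(i) The first three steps make no use of $\stke_Y$. Applied to the trivial torsor, the second step constructs a canonical $(\E,\sigma)$-algebroid on $Y$, and so proves the existence theorem of~\cite{Kas96}.

(ii) The $1$-form attached in~\cite{Pol} to an auto-equivalence of $\stke_Y$ is defined by the right-hand side of~\eqref{eq:shift}. It therefore measures how the auto-equivalence moves the section $\rho$ of the fourth step. Hence our bijection agrees with that of~\cite{Pol}, up to the sign convention relating torsors to \v Cech cocycles.
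\end{remark}

\end{document}
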